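\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Notation}[Lemma]{Notation}
\newcommand{\pf}{\noindent{\bf Proof}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\td}{{\rm td}}
\begin{document}
\title{Exponential equations on semiabelian varieties with solutions in a group of finite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and results}

The equation $e^z=z$ has infinitely many complex roots, and one expects them to be algebraically independent. That is out of reach, but a linear form of the expectation is known. A $\Q$-vector space of finite dimension contains only finitely many of the roots, and the same holds for $p(z,e^z)=0$ whenever $p$ is irreducible and involves both variables. This is a theorem of Mantova and Zannier [M]. It is the arithmetic step in deducing from Schanuel's conjecture that such an equation has generic solutions.

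The corresponding question for systems is the following.

\medskip
{\em Let $G$ be a complex semiabelian variety and $f$ an algebraic map, possibly multivalued, from $G$ to its Lie algebra. Can the system $x=f(\exp x)$ have infinitely many solutions in a $\Q$-vector space of finite dimension?}
\medskip

We show that it cannot. The only property of $\exp$ that we need is that it is a homomorphism.

\begin{Theorem}\label{t1}
Let $G$ be a semiabelian variety over an algebraically closed field $F$ of characteristic $0$. Let $\Lambda\subseteq F^n$ be a $\Q$-subspace of finite dimension and $e:\Lambda\to G(F)$ a group homomorphism. Let $V\subseteq \A^n\times G$ be a constructible set whose projection to $G$ has finite fibres. Then there are only finitely many $x\in\Lambda$ with $(x,e(x))\in V$.
\end{Theorem}

For tori, polynomial-exponential equations were studied by Laurent [L] in integer unknowns and by G\"unayd{\i}n [G] in rational unknowns. D'Aquino and Eterovi\'c [DE] prove a related finiteness statement for zeros of exponential polynomials. Theorem~\ref{t1} allows any dimension and any semiabelian variety, split or not.

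Two features of the problem have to be dealt with. The coordinates of $x$ in a basis of $\Lambda$ can have unbounded denominators, and we control these by Kummer theory. Also $e$ can have a kernel, so $x$ need not be of small height compared with $e(x)$, as $x=2^m\cdot 2\pi i+m\log 2$ shows. We separate the kernel from the rest by conjugating the whole system.

\begin{Notation}\rm
Semiabelian varieties are written additively. A {\bf subgroup} of $G$ means a connected algebraic subgroup, and a {\bf coset} is a translate of one. Subgroups are defined over any algebraically closed field of definition of $G$.

For $G$ over $\C$ let $LG$ be the Lie algebra and $TG=LG\times G$. The points $(x,\exp x)$ are the {\bf exponential points} of $TG$. Given a subgroup $J$, we write $v_J$ for the image of $v\in TG$ in $T(G/J)$, and $V_J$ for the closure of the image of a subvariety $V$. Transcendence degree is denoted $\td$.
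\end{Notation}

\begin{Corollary}\label{c1}
Let $G\neq 0$ be a complex semiabelian variety and $V\subseteq TG$ an irreducible variety with $\dim V\le\dim G$. Suppose that the projection of $V$ to $G$ lies in no proper coset. Then for any $\Q$-subspace $\Lambda\subseteq LG$ of finite dimension, the exponential points of $V$ with $x\in\Lambda$ are not Zariski dense in $V$.
\end{Corollary}

Indeed, if they were dense then $V$ would dominate $G$ by the Mordell--Lang theorem. The projection would then have finite fibres on a dense open subset of $V$, and Theorem~\ref{t1} would give a contradiction.

\medskip
We now turn to the application. Zilber's conjecture on the complex exponential [Z2], and its extension to abelian varieties by Bays and Kirby [BK], predict exponential points that are generic over any finitely generated field. Under Schanuel's conjecture, genericity has been obtained in the following cases:
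\begin{itemize}
\item plane curves, by Marker [Mk] over the algebraic numbers and by Mantova [M] in general;
\item certain equations with at most three iterated exponentials, by D'Aquino, Fornasiero and Terzo [DFT1], who conjectured the result for any number of iterations;
\item varieties with both projections dominant, when there are no transcendental parameters [DFT2].
\end{itemize}
Kirby and Zilber [KZ] pass from existence to genericity in general, but assume the Zilber--Pink conjecture as well. Bays [B] has recently taken up the problem of removing that assumption, and reduces it to the case of algebraic exponentials. Theorem~\ref{t1} lets us remove it for a large class of varieties.

\begin{Definition}\rm
A {\bf base} for $G$ is a pair $(K,\Lambda)$ as follows. The field $K\subseteq\C$ is algebraically closed, of finite transcendence degree, and $G$ is defined over it. The space $\Lambda\subseteq LG(K)$ is a $\Q$-subspace of finite dimension with $\exp\Lambda\subseteq G(K)$. Finally, for each exponential point $v=(x,y)$ there is a subgroup $H$ with
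\begin{equation}\label{base}
x\in\Lambda+LH\quad\mbox{and}\quad \td(v/K)\ge\dim H,
\end{equation}
and the same holds in every quotient $G/J$, with the image of $\Lambda$ in place of $\Lambda$.
\end{Definition}

Let $A$ be $\Gm$ or a simple abelian variety, defined over an algebraically closed field $K_0$ of finite transcendence degree. Put $k={\rm End}(A)\otimes\Q$. We use the following weak form of Schanuel's conjecture.

\medskip
\noindent $({\rm S}_A)$\quad {\em The function $\delta(M)=\td(M,\exp M/K_0)-\dim A\cdot\dim_k M$ is bounded below on the $k$-subspaces $M\subseteq LA$ of finite dimension.}
\medskip

For $A=\Gm$ and $K_0=\Qb$, Schanuel's conjecture is the inequality $\delta\ge0$. Under $({\rm S}_A)$ every finitely generated subfield of $\C$ lies in a base for $A^n$ (Lemma~\ref{lbase}).

\begin{Definition}\rm
Let $V\subseteq TG$ be closed and irreducible.

It is {\bf free} if for every subgroup $J\neq G$ neither of the projections of $V_J$ to $L(G/J)$ and to $G/J$ is constant.

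A {\bf ruling} of $V$ with direction $J\ne 0$ is a subset of $V$ of the form $(x+LJ)\times\{y\}$. We call $V$ {\bf finitely ruled} if there are a dense open $V^0\subseteq V$ and a finite set ${\cal R}$ of subgroups such that every ruling which meets $V^0$ lies in a ruling with direction in ${\cal R}$.

We call $V$ {\bf tame} if $V_J$ is finitely ruled for every subgroup $J\neq G$ with $\dim V_J\le\dim G/J$.
\end{Definition}

\begin{Remark}\label{r1}\rm
If $V$ dominates $G$ then it is tame. Indeed, each $V_J$ in the definition is then generically finite over $G/J$, so no ruling meets a suitable dense open subset.

A product $E\times W$ with $E$ an affine subspace of $LG$ is tame too, and so is a variety whose projection to $LG$ is a curve. In these two cases, if a quotient has rulings, then its maximal rulings all have the same direction.
\end{Remark}

\begin{Theorem}\label{t2}
Let $G\ne0$ be a complex semiabelian variety with a base $(K,\Lambda)$. Let $V\subseteq TG$ be free, tame and defined over $K$, with $\dim V\le\dim G$. Then every exponential point of $V$ outside a certain proper closed subset has transcendence degree $\dim G$ over $K$.

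Thus these points are generic in $V$ if $\dim V=\dim G$, and the exponential points are not dense in $V$ if $\dim V<\dim G$.
\end{Theorem}

\begin{Corollary}\label{c2}
Assume $({\rm S}_A)$. Let $V\subseteq T(A^n)$ be irreducible of dimension $\dim A^n$, with both projections dominant. Then $V$ has an exponential point generic over any given finitely generated field of definition.
\end{Corollary}

In particular Schanuel's conjecture implies the conjecture of [DFT1]. Put $e_1(z)=e^z$ and $e_{j+1}(z)=e^{e_j(z)}$.

\begin{Corollary}\label{c3}
Assume Schanuel's conjecture. Let $p\in\C[x,y_1,\dots,y_n]$ be irreducible and involve $x$ and $y_n$. Let $P$ be a finitely generated field containing its coefficients. Then $p(z,e_1(z),\dots,e_n(z))=0$ has a root with
$$\td(z,e_1(z),\dots,e_n(z)/P)=n.$$
\end{Corollary}

Theorem~\ref{t1} and Corollary~\ref{c1} are unconditional, whereas the last two corollaries depend on the transcendence hypothesis. Two problems are not solved here:

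-- to prove Theorem~\ref{t2} without tameness;

-- to make Theorem~\ref{t1} effective.

\section{Proof of the main theorem}

We rely on two results of diophantine geometry. The first is the Mordell--Lang theorem of Faltings, Vojta and McQuillan [Mc].

\medskip
\noindent (ML)\quad {\em If $\Gamma\subseteq G(F)$ is a group of finite rank, then the Zariski closure of any subset of $\Gamma$ is a finite union of cosets.}
\medskip

For the second let $G$ be defined over $\Qb$, and let $h=h_{\rm lin}+h_{\rm quad}$ be a canonical height on $G(\Qb)$, as in [R]. Up to a bounded function, $h$ is an ample Weil height on a projective compactification of $G$. The function $h_{\rm lin}+h_{\rm quad}^{1/2}$ is a seminorm. By Northcott's theorem it induces a norm on $\Gamma\otimes{\mathbb R}$ when $\Gamma$ is finitely generated. Hence for an injective homomorphism $\gamma:\Z^r\to G(\Qb)$ there is $c>0$ such that
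\begin{equation}\label{growth}
h(\gamma(q))\ge c|q|\quad\mbox{for all but finitely many }q\in\Z^r.
\end{equation}
R\'emond [R] proved the following.

\medskip
\noindent (R)\quad {\em Let $Y\subseteq G$ be closed and irreducible, let $Z_Y$ be the union of the cosets of positive dimension contained in $Y$, and let $\Gamma\subseteq G(\Qb)$ be of finite rank. There is $\varepsilon>0$ such that $Y\setminus Z_Y$ contains only finitely many points $\gamma+z$ with $\gamma\in\Gamma$ and $h(z)\le\varepsilon(1+h(\gamma))$.}
\medskip

If $Y$ has finite stabiliser then $Z_Y$ is a proper closed subset of $Y$, see [A].

We first treat integer unknowns and then rational ones. Let $\Delta$ be $\Z^r$ or $\Q^r$, and let $e:\Delta\to G(F)$ be a homomorphism. By a {\bf solution} of a set $V\subseteq\A^r\times G$ we mean a $q\in\Delta$ with $(q,e(q))\in V$.

\begin{Definition}\rm
A triple $(G,e,X)$ is {\bf bad} if $X\subseteq\A^r\times G$ is closed, irreducible and of positive dimension, its image in $G$ has dimension $\dim X$, and the points $(q,e(q))$ lying on $X$ are Zariski dense in $X$.
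\end{Definition}

\begin{Lemma}\label{l1}
(i) A bad triple $(G,e,X)$ exists if and only if some constructible $V\subseteq\A^r\times G$ with finite fibres over $G$ has infinitely many solutions.

(ii) Fix $F$ and one of the two types of $\Delta$. If $(G,e,X)$ is a bad triple with $\dim G$ minimal, then the stabiliser of $X$ in $G$ is finite.
\end{Lemma}
\pf (i) Given $X$, take for $V$ a dense open subset on which the fibres are finite. Given $V$, take for $X$ a component of positive dimension of the closure of the points $(q,e(q))\in V$. The constructible set $V\cap X$ is dense in $X$, so it contains a dense open subset.

(ii) Suppose $X$ is stable under a subgroup $H\neq0$. Then $X/H\subseteq\A^r\times G/H$ and its image in $G/H$ both have dimension $\dim X-\dim H$. This dimension is positive, because $X$ has infinitely many solutions and so its projection to $\A^r$ is infinite. Thus $X/H$ gives a bad triple in a smaller group.\qed

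\begin{Lemma}\label{l2}
There is no bad triple with $F=\Qb$ and $\Delta=\Z^r$.
\end{Lemma}
\pf Take one with $\dim G$ minimal. We first make $e$ injective without changing $G$.

Let $N\ge1$ kill the torsion of $e(\Z^r)$. The solutions in some class $c+N\Z^r$ give a dense subset of $X$. After substituting $c+Nq$ for $q$ and translating by $e(c)$, we may assume that $e(\Z^r)$ is torsion-free. In a suitable basis we then have $\Z^r=\Z^s\oplus\ker e$. The closure of the projection of $X$ to $\A^s\times G$ has the same dimension as $X$, and is again bad. So we may assume $e$ injective. By Lemma~\ref{l1}, $X$ has finite stabiliser in $G$.

Let $T=\Gm^r$ and $u(q)=(q_1+\frac12,\dots,q_r+\frac12)\in T$. Let $X'\subseteq T\times G$ be the closure of the points $(u(q),e(q))$, where $q$ runs through the solutions of $X$. Up to the shift by $\frac12$ it is a dense open subset of $X$. So its stabiliser in $T\times G$ meets $G$ in a finite group.

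Let $\pi:T\times G\to G'$ be the quotient by the identity component of this stabiliser. Then $Y=\pi(X')$ is closed and has finite stabiliser. The points
$$\gamma(q)+z(q),\qquad\mbox{where }\ \gamma(q)=\pi(1,e(q)),\quad z(q)=\pi(u(q),0),$$
are dense in $Y$. The homomorphism $\gamma$ has finite kernel, so it is injective and (\ref{growth}) applies. On the other hand $z(q)$ is the image of $u(q)$ under a fixed morphism, so
$$h(z(q))=O(\log(2+|q|)).$$
For any $\varepsilon>0$, all but finitely many of our points are therefore of the form considered in (R). If $\dim Y>0$ this contradicts their density. If $Y$ is a point $y_0$, then $\gamma(q)=y_0-z(q)$ has height $O(\log(2+|q|))$ for infinitely many $q$, which contradicts (\ref{growth}).\qed

To pass to arbitrary $F$ we specialise. The solutions might specialise into the locus where the fibres are infinite, and we control this by the $p$-adic method of Skolem, Mahler and Lech.

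\begin{Lemma}\label{l3}
There is no bad triple with $\Delta=\Z^r$.
\end{Lemma}
\pf Take one with $r$ minimal. By (ML) the closure of the image of $X$ in $G$ is a coset. Translating by one solution, we may assume it is a subgroup $G_0$. Replacing $G$ by $G_0$ and $\Z^r$ by $e^{-1}(G_0)$, we may assume that $X$ dominates $G$. Then $e(\Z^r)$ is dense in $G$, and so is the image of any class $c+N\Z^r$ with $N\ge1$.

Choose a proper closed $B\subset G$ outside which the fibres of $X$ are finite. Let $\Sigma$ be the infinite set of solutions $q$ with $e(q)\notin B$. By Lemma~\ref{l1}(i) and the minimality of $r$,
\begin{equation}\label{thin}
\mbox{$\Sigma$ meets each translate of a sublattice of rank $<r$ in a finite set.}
\end{equation}

Choose a finitely generated ring $R\subseteq F$, smooth over $\Z$, with the following properties. The group $G$ spreads out to an extension ${\cal G}$ of an abelian scheme by a torus, and $e(\Z^r)\subseteq{\cal G}(R)$. The sets $X$ and $B$ spread out to closed subschemes ${\cal X}$ and ${\cal B}$, with ${\cal X}\to{\cal G}$ quasi-finite outside ${\cal B}$.

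Choose an odd prime $p$ and a homomorphism $s_0:R\to{\mathbb F}_p$, and let $N$ be the order of ${\cal G}_{s_0}({\mathbb F}_p)$. In each class of $\Z^r$ modulo $N$ pick a representative $c$ with $e(c)\notin B$. By Hensel's lemma the lifts $s:R\to\Z_p\cap\Qb$ of $s_0$ are Zariski dense in ${\rm Spec}(R\otimes\Q)$. So we can choose $s$ with
\begin{equation}\label{out}
e_s(c)\notin B_s\quad\mbox{for all these representatives }c,
\end{equation}
where the subscript denotes specialisation.

By Lemma~\ref{l2} and Lemma~\ref{l1}(i), all but finitely many elements of $\Sigma$ lie in
$$\Theta=\{q\in\Z^r: e_s(q)\in B_s\}.$$
By (ML), $\Theta$ is a finite union of translates of sublattices. By (\ref{thin}) one of these has rank $r$. So for one of the representatives $c$ we have $e_s(c+Nm)\in B_s$ for all $m$ in a translate of a sublattice of finite index.

Now $e_s(N\Z^r)$ lies in the kernel of reduction modulo $p$, where the $p$-adic logarithm is an isomorphism. Hence $m\mapsto e_s(c+Nm)$ extends to a map from $\Z_p^r$ to a single residue disc, given by power series convergent on all of $\Z_p^r$. The local equations of $B_s$ pull back to such series. These vanish on a nonempty open subset of $\Z_p^r$, and so vanish identically. Taking $m=0$ contradicts (\ref{out}).\qed

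The next lemma is the Kummer-theoretic input.

\begin{Lemma}\label{l4}
Let $G$ be defined over a finitely generated field $P\subseteq F$. Let $\Gamma_0\subseteq G(P)$ be a finitely generated group, and put
$$\Gamma=\{y\in G(F): ny\in\Gamma_0\mbox{ for some }n\ge1\}.$$
For any $D$, the points of $\Gamma$ of degree at most $D$ over $P$ lie in a finitely generated group.
\end{Lemma}
\pf Enlarging $P$, we may assume that the toric part of $G$ is split. The group $\Gamma\cap G(P)$ is finitely generated. Indeed, its image in the abelian quotient is finitely generated by the Mordell--Weil--N\'eron theorem. The kernel is a group of finite rank in a power of $P^\times$, and $P^\times$ is the product of a finite group and a free abelian group ([Z1], Lemma 2.1).

Next, the torsion points of degree at most $D$ are all killed by one integer $M\ge1$. To see this, spread $G$ out over a finitely generated normal ring with fraction field $P$, and reduce modulo a maximal ideal of residue characteristic $p$. A point of degree at most $D$ and of order prime to $p$ reduces to a point of the same order, defined over an extension of degree at most $D$ of the finite residue field. This bounds the part of the order prime to $p$. Two different values of $p$ bound the whole order.

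Now let $y\in\Gamma$ have degree $d\le D$, and let $z\in\Gamma\cap G(P)$ be the sum of its conjugates. The conjugates differ from $y$ by torsion points. So $dy-z$ is a torsion point defined over $P(y)$, and $Mdy=Mz$. Thus $MD!\,y\in\Gamma\cap G(P)$. The lemma follows since multiplication by $MD!$ has finite kernel.\qed

In the following proof, the use of (ML) on $G^2$ to obtain a uniform bound is a form of the automatic uniformity argument of Hrushovski and Scanlon, see [S].

\beg{Proposition}\label{p1}
There is no bad triple with $\Delta=\Q^r$.
\end{Proposition}
\pf Take one with $\dim G$ minimal, so that $X$ has finite stabiliser in $G$. Let $Y$ be the closure of the image of $X$ in $G$, and let $X^0\subseteq X$ be a dense open subset with finite fibres. Let $\Gamma$ be the group of all division points of $\Gamma_0=e(\Z^r)$. Consider
$$\Pi=\{(q,y,y')\in\Q^r\times\Gamma\times\Gamma:\ (q,y)\in X^0,\ (q,y')\in X^0\}.$$
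By (ML) the irreducible components $W_1,\dots,W_l$ of the closure of the projection of $\Pi$ to $G^2$ are cosets. They are contained in $Y^2$.

\medskip
{\bf Claim.} If both projections of $W_i$ equal $Y$, then $\dim W_i=\dim Y$.
\medskip

Take a component of the closure of $\Pi$ which dominates $W_i$, and let $(q,y,y')$ be its generic point over $F$. Both $(q,y)$ and $(q,y')$ lie in $X^0$, so $q$ is algebraic over $F(y')$. Since $y$ is generic in $Y$ and $\dim X=\dim Y$, the point $(q,y)$ is generic in $X$.

Suppose $\dim W_i>\dim Y$. As $W_i$ is a coset, the locus of $y$ over the algebraic closure of $F(y')$ is $y+H$ for some subgroup $H\ne0$. The point $q$ is defined over this field, so $\{q\}\times(y+H)\subseteq X$. By genericity $X$ is stable under $H$. This contradiction proves the claim.

\medskip
Remove from $Y$ all those projections of the $W_i$ which differ from $Y$, and call the remaining dense open set $Y^0$. A coset $W_i$ which meets $Y^0\times Y^0$ is as in the claim, so the fibres of its first projection have bounded size. Hence there is $D$ such that for any $y\in Y^0$ at most $D$ points $y'\in Y^0$ satisfy $(y,y')\in\bigcup_i W_i$.

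Let $P$ be a finitely generated field over which $G$, $X^0$, $Y^0$ and the points of $\Gamma_0$ are defined. There are infinitely many solutions $q$ of $X^0$ with $y=e(q)\in Y^0$. Take one, and let $y'$ be a conjugate of $y$ over $P$. Then $y'\in\Gamma\cap Y^0$, and $(q,y')\in X^0$ because $q$ is rational. So $(q,y,y')\in\Pi$, and it follows that $y$ has degree at most $D$ over $P$.

By Lemma~\ref{l4} all these points $y$ lie in a finitely generated group. Write it as the direct sum of a finite group and $e'(\Z^s)$, with $e'$ an injective homomorphism. There is a torsion point $\tau$ such that
$$e(q)=\tau+e'(m),\qquad m\in\Z^s,$$
for infinitely many of our solutions $q$. These give infinitely many values of $m$, since $X^0$ has finite fibres.

Tensoring with $\Q$ shows that $m=\ell(q)$ for a fixed linear map $\ell:\Q^r\to\Q^s$. The image of $X^0$ under $(q,y)\mapsto(\ell(q),y-\tau)$ is constructible and has finite fibres over $G$. It has infinitely many solutions in $\Z^s$ with respect to $e'$. This contradicts Lemma~\ref{l3}.\qed

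\pf of Theorem~\ref{t1}. Let $\lambda_1,\dots,\lambda_r$ be a basis of $\Lambda$. For $\sigma\in{\rm Aut}(F)$ define the $F$-linear map
$$\ell_\sigma:F^r\to F^n,\qquad \ell_\sigma(q)=\sum_j q_j\,\sigma(\lambda_j).$$
The intersection of the kernels of these maps is stable under ${\rm Aut}(F)$. So its reduced echelon basis is fixed by ${\rm Aut}(F)$, and hence consists of rational vectors. No nonzero rational vector is killed by $\ell_{\rm id}$. The intersection is therefore zero, and already finitely many of the maps, say those given by $\sigma_1,\dots,\sigma_t$, have zero common kernel.

Put $G'=\prod_i G^{\sigma_i}$, and define a homomorphism $e':\Q^r\to G'(F)$ by
$$e'(q)=\Big(\sigma_i\big(e(\textstyle\sum_j q_j\lambda_j)\big)\Big)_{i\le t}.$$
The constructible set
$$V'=\{(q,y_1,\dots,y_t)\in\A^r\times G':\ (\ell_{\sigma_i}(q),y_i)\in V^{\sigma_i}\mbox{ for all }i\}$$
has finite fibres over $G'$. If $x=\sum_j q_j\lambda_j\in\Lambda$ satisfies $(x,e(x))\in V$, then $q$ is a solution of $V'$. By Proposition~\ref{p1} and Lemma~\ref{l1}(i) there are only finitely many of these.\qed

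\section{Theorem~\ref{t2}}

We reduce Theorem~\ref{t2} to Corollary~\ref{c1}. The reduction uses predimension and the functional form of the Zilber--Pink conjecture, which is a theorem. In this it follows the pattern of [KZ], [BK] and [B]. We give the details in the form we need.

\begin{Lemma}\label{lbase}
Under $({\rm S}_A)$, every finitely generated subfield $P$ of $\C$ is contained in the field of a base for $A^n$.
\end{Lemma}
\pf Choose a $k$-subspace $M_0\subseteq LA$ of finite dimension with $P\subseteq K_0(M_0)$. Choose $M\supseteq M_0$ with $\delta(M)$ minimal. Let $K$ be the algebraic closure of $K_0(M,\exp M)$, and let $\Lambda=M^n$.

Any quotient of $A^n$ has an isogeny to some $A^m$ taking the image of $\Lambda$ onto $M^m$. So it is enough to check (\ref{base}) for $x\in LA^m$. Suppose the coordinates of $x$ span a $k$-space of dimension $s$ modulo $M$. There is a surjective homomorphism $\phi:A^m\to A^{m-s}$ with $\phi(x)\in M^{m-s}=\phi(M^m)$. Let $H$ be the identity component of $\ker\phi$. Then $x\in M^m+LH$, and the minimality of $\delta(M)$ gives
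$$\td(x,\exp x/K)\ge s\dim A=\dim H.$$\qed

For an irreducible $Y\subseteq G$ let $\langle Y\rangle$ be the smallest subgroup which has a coset containing $Y$. We use the following theorem of Kirby ([K], Theorem 4.6).

\medskip
\noindent (K)\quad {\em Let $(W_b)$ be a constructible family of subvarieties of $G$. There is a finite set of proper subgroups with the following property. If $C$ is a component of the intersection of $W_b$ with a coset of a subgroup $J$, and $\dim C>\dim W_b+\dim J-\dim G$, then $C$ lies in a coset of a member of the set.}

\begin{Lemma}\label{l5}
Let $(W_b)$ be a constructible family of closed subvarieties of $G$. There is a finite set ${\cal J}$ of subgroups such that each irreducible closed $Y\subseteq W_b$ is contained in an irreducible closed $Y'\subseteq W_b$ which lies in a coset of some $J'\in{\cal J}$ and satisfies
$$\dim Y'-\dim J'\ge\dim Y-\dim\langle Y\rangle.$$
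\end{Lemma}
\pf We use induction on $\dim G$. Passing to the family of components, we may assume the $W_b$ irreducible. If the inequality holds with $Y'=W_b$ and $J'=G$ we are done. Otherwise (K) shows that $Y$ lies in a coset of one of finitely many proper subgroups $G_1$. Apply the induction hypothesis to the family of intersections of $G_1$ with all translates of the $W_b$.\qed

\begin{Lemma}\label{l6}
Let $V\subseteq TG$ be closed. There is a finite set ${\cal J}$ of subgroups with the following property. Let $E\subseteq LG$ be an affine subspace and $Y\subseteq V\cap(E\times G)$ an irreducible closed set. Let $Y_2$ be the closure of its projection to $G$, and put $J=\langle Y_2\rangle$.

Then $Y$ is contained in an irreducible closed $Y'\subseteq V\cap(E\times G)$ whose projection lies in a coset of some $J'\in{\cal J}$, with $J'\supseteq J$ and
$$\dim Y'-\dim J'\ge\dim Y-\dim J.$$
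\end{Lemma}
\pf Let ${\cal E}$ be the variety of affine subspaces of $LG$. By generic smoothness and Noetherian induction, the set
$$\{(E,x,y)\in{\cal E}\times V: x\in E\}$$
is a finite union of locally closed sets ${\cal V}_i$, each mapping smoothly, with constant relative dimension $d_i$, onto a locally closed ${\cal W}_i\subseteq{\cal E}\times G$. Let ${\cal J}$ be given by Lemma~\ref{l5} for the closures of the fibres ${\cal W}_{i,E}\subseteq G$.

A dense open subset $Y^0$ of $Y$ lies in some ${\cal V}_{i,E}$, and then $d_i\ge\dim Y-\dim Y_2$. Lemma~\ref{l5} applied to $Y_2$ gives $Y_2'$ and $J'\supseteq J$. The set $Y_2'\cap{\cal W}_{i,E}$ is dense and open in $Y_2'$. By smoothness its preimage in ${\cal V}_{i,E}$ has pure dimension $\dim Y_2'+d_i$. Take for $Y'$ the closure of a component containing $Y^0$.\qed

\pf of Theorem~\ref{t2}. Call an exponential point $(x,y)$ {\bf degenerate} if $x\in\Lambda+LH$ for some subgroup $H\neq G$, and use the same term in the quotients of $G$. By (\ref{base}) a point which is not degenerate has transcendence degree at least $\dim G$ over $K$. So it suffices to prove that the degenerate points are not dense in $V$.

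We use induction on $\dim G$. The hypotheses of the theorem pass to $V_J$ whenever $J\neq G$ and $\dim V_J\le\dim G/J$.

Suppose that $\dim V_J<\dim G/J$ for some $J\ne0$. Then every exponential point of $V_J$ is degenerate. By induction these points are not dense in $V_J$, and we are done. So we may assume that
\begin{equation}\label{fib}
\dim V-\dim V_J\le\dim J\quad\mbox{for all subgroups }J.
\end{equation}

The variety $V$ itself is finitely ruled; let $V^0$ and ${\cal R}$ be as in the definition. Let ${\cal J}$ be the union of ${\cal R}$ and the set given by Lemma~\ref{l6}. None of the following finitely many sets is dense in $V$.

\medskip
(a) The complement of $V^0$.

(b) The exponential points with $x\in\Lambda$. Here we use Corollary~\ref{c1}.

(c) For $J'\in{\cal J}$, the points at which the fibre of $V\to V_{J'}$ has local dimension greater than $\dim V-\dim V_{J'}$.

(d) For $J'\in{\cal J}$ with $0\ne J'\ne G$ and $\dim V_{J'}\le\dim G/J'$, the exponential points $v$ such that $v_{J'}$ is degenerate. Here we use the induction hypothesis.
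\medskip

We show that these sets contain all the degenerate points. Suppose $v=(x,y)\in V$ is degenerate and lies in none of them.

Choose $H$ as in (\ref{base}). By (b), $H\neq0$. If $H=G$ then $v$ is generic in $V$ over $K$. The linear relation which makes $v$ degenerate is defined over $K$, so it would hold on all of $V$, contrary to freeness. Thus $0\neq H\neq G$. Notice that $v_H$ is defined over $K$.

Call a subgroup $J\subseteq H$ {\bf heavy} if $\td(v/K(v_J))\ge\dim J$. The group $H$ is heavy. Choose a nonzero heavy $J$ of least dimension, and let $Y$ be the locus of $v$ over the algebraic closure $K_1$ of $K(v_J)$. Then
$$Y\subseteq V\cap\big((x+LJ)\times(y+J)\big),\qquad\dim Y\ge\dim J.$$

\medskip
{\bf Claim.} There are a nonzero $J'\in{\cal J}$ and an irreducible closed set $Y'\ni v$ in the fibre of $V\to V_{J'}$ such that $\dim Y'\ge\dim J'$, and $Y'$ lies in $(x+LH)\times G$ or in $LG\times(y+H)$.
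\medskip

Let $Y_2$ be the locus of $y$ over $K_1$, and put $J_1=\langle Y_2\rangle\subseteq J$. The second coordinate of $v_{J_1}$ is defined over $K_1$. Its first coordinate lies in an affine space of dimension $\dim J-\dim J_1$ defined over $K_1$. Hence
$$\td(v/K(v_{J_1}))\ge\dim J-(\dim J-\dim J_1)=\dim J_1.$$
So $J_1$ is heavy, and therefore $J_1=0$ or $J_1=J$.

If $J_1=0$ then $Y=(x+LJ)\times\{y\}$ is a ruling. By (a) it lies in a ruling $Y'$ with direction $J'\in{\cal R}$, and this is as required. If $J_1=J$, apply Lemma~\ref{l6} with $E=x+LJ$. The resulting set $Y'$ has dimension at least $\dim J'$ and lies in $(x+LJ)\times(y+J')$, where $J\subseteq J'$. This proves the claim.

\medskip
By (c) and (\ref{fib}),
$$\dim Y'=\dim J'=\dim V-\dim V_{J'},$$
and $Y'$ is a component of the fibre. In particular $\dim V_{J'}\le\dim G/J'$. By (d), either $J'=G$ or $v_{J'}$ is not degenerate. In both cases $v_{J'}$ is generic in $V_{J'}$ over $K$.

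The component $Y'$ is defined over the algebraic closure of $K(v_{J'})$. Let $v'$ be a generic point of $Y'$ over this field. Then
$$\td(v'/K)=\dim V_{J'}+\dim Y'=\dim V,$$
so $v'$ is generic in $V$ over $K$. By the claim, one of the two coordinates of $v'_H$ agrees with that of $v_H$, and so is defined over $K$. That coordinate is therefore constant on $V_H$, which contradicts the freeness of $V$.\qed

\pf of Corollary~\ref{c2}. Since both projections are dominant, $V$ is free, and it is tame by Remark~\ref{r1}. Let $(K,\Lambda)$ be a base containing the given field, as in Lemma~\ref{lbase}.

If $G$ is a torus or an abelian variety, the exponential points are Zariski dense in any irreducible subvariety of $TG$ of dimension $\dim G$ which dominates $LG$. For tori this is due to Brownawell and Masser [BM], see also [DFT1]; for abelian varieties it is due to Aslanyan, Kirby and Mantova [AKM]. So some exponential point of $V$ avoids the closed set of Theorem~\ref{t2}, and this point is generic over $K$.\qed

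\pf of Corollary~\ref{c3}. Define $V\subseteq\C^n\times\Gm^n$ by
$$p(x_1,y_1,\dots,y_n)=0,\qquad x_{j+1}=y_j\quad(1\le j<n).$$
It is irreducible of dimension $n$. It dominates $\C^n$ because $p$ involves $y_n$, and it dominates $\Gm^n$ because $p$ involves $x$. Its exponential points correspond to the roots $z=x_1$ of the equation, with $y_j=e_j(z)$. Now apply Corollary~\ref{c2}.\qed

\begin{Remark}\rm
One can adjoin a generic solution to the field and repeat the argument. In both corollaries this gives an infinite sequence of generic solutions which are algebraically independent of one another over the given field.
\end{Remark}

\noindent{\bf References}
\medskip

\noindent [A] D.~Abramovich, {\em Subvarieties of semiabelian varieties}, Compositio Math. 90 (1994), 37--52.
\medskip

\noindent [AKM] V.~Aslanyan, J.~Kirby and V.~Mantova, {\em A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023), 4046--4081.
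\medskip

\noindent [B] M.~Bays, {\em SEAC from EAC modulo Schanuel: reduction to algebraic exponentials}, arXiv:2610.27963.
\medskip

\noindent [BK] M.~Bays and J.~Kirby, {\em Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory 12 (2018), 493--549.
\medskip

\noindent [BM] W.~D.~Brownawell and D.~Masser, {\em Zero estimates with moving targets}, J. London Math. Soc. 95 (2017), 441--454.
\medskip

\noindent [DE] P.~D'Aquino and S.~Eterovi\'c, {\em Revisiting the conjectures of Shapiro and Schanuel}, arXiv:2611.11404.
\medskip

\noindent [DFT1] P.~D'Aquino, A.~Fornasiero and G.~Terzo, {\em Generic solutions of equations with iterated exponentials}, Trans. Amer. Math. Soc. 370 (2018), 1393--1407.
\medskip

\noindent [DFT2] --------, {\em A weak version of the strong exponential closure}, Israel J. Math. 242 (2021), 697--705.
\medskip

\noindent [G] A.~G\"unayd{\i}n, {\em Rational solutions of polynomial-exponential equations}, Int. J. Number Theory 8 (2012), 1391--1399.
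\medskip

\noindent [K] J.~Kirby, {\em The theory of the exponential differential equations of semiabelian varieties}, Selecta Math. 15 (2009), 445--486.
\medskip

\noindent [KZ] J.~Kirby and B.~Zilber, {\em Exponentially closed fields and the conjecture on intersections with tori}, Ann. Pure Appl. Logic 165 (2014), 1680--1706.
\medskip

\noindent [L] M.~Laurent, {\em \'Equations exponentielles-polyn\^omes et suites r\'ecurrentes lin\'eaires II}, J. Number Theory 31 (1989), 24--53.
\medskip

\noindent [M] V.~Mantova, {\em Polynomial-exponential equations and Zilber's conjecture}, with an appendix by V.~Mantova and U.~Zannier, Bull. London Math. Soc. 48 (2016), 309--320.
\medskip

\noindent [Mc] M.~McQuillan, {\em Division points on semi-abelian varieties}, Invent. Math. 120 (1995), 143--159.
\medskip

\noindent [Mk] D.~Marker, {\em A remark on Zilber's pseudoexponentiation}, J. Symbolic Logic 71 (2006), 791--798.
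\medskip

\noindent [R] G.~R\'emond, {\em Approximation diophantienne sur les vari\'et\'es semi-ab\'eliennes}, Ann. Sci. \'Ecole Norm. Sup. 36 (2003), 191--212.
\medskip

\noindent [S] T.~Scanlon, {\em Automatic uniformity}, Int. Math. Res. Not. (2004), 3317--3326.
\medskip

\noindent [Z1] B.~Zilber, {\em Covers of the multiplicative group of an algebraically closed field of characteristic zero}, J. London Math. Soc. 74 (2006), 41--58.
\medskip

\noindent [Z2] --------, {\em Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic 132 (2005), 67--95.

\end{document}
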